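\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\begin{document}
\title{Positive entropy at a single place by counting sublattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the following theorem of Shem-Tov. Suppose that a probability measure on $\SL_n(\Z)\backslash\SL_n(\R)$ is invariant under the diagonal group and is proportional to a weak-$*$ limit of measures $|\phi_i|^2dx$, where the $\phi_i$ are normalized eigenfunctions of the Hecke algebra at one prime. Then each regular diagonal element has positive entropy on almost every ergodic component. The proof replaces the Brooks--Lindenstrauss kernel, and the harmonic analysis needed to construct it, by a count of the common sublattices of two lattices. It also gives an explicit lower bound for the entropy, the same for almost all components.
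\end{abstract}

\section{Introduction}

The Quantum Unique Ergodicity conjecture of Rudnick and Sarnak \cite{RS} predicts that Laplace eigenfunctions on a compact negatively curved manifold equidistribute as the eigenvalue grows. Lindenstrauss \cite{Lin} proved it for Hecke eigenfunctions on compact congruence surfaces. His method lifts a limit measure to a homogeneous space, where it is invariant under a diagonal group, and then applies measure rigidity. For this one has to know that almost every ergodic component of the lift has positive entropy.

Using Hecke operators at many primes, positive entropy was established by Bourgain and Lindenstrauss \cite{BrL} for surfaces, and by Silberman and Venkatesh \cite{SV} in higher rank. Brooks and Lindenstrauss \cite{BL0,BL} found that for surfaces one prime is enough, and Shem-Tov \cite{ST} extended their theorem to $\SL_n$. Anker, R\'emy and Trojan \cite{ART} later treated more general split groups. Each of these single-prime proofs rests on a specially constructed Hecke operator. It has a large eigenvalue on the given eigenfunction, its spectrum is bounded below, and its kernel is uniformly exponentially small. In higher rank the constructions use Macdonald's formula and the Plancherel theorem for spherical functions.

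In this paper we show that no such operator is needed. Let $n\ge2$, $G=\SL_n(\R)$, $\Gamma=\SL_n(\Z)$ and $X=\Gamma\backslash G$, and fix a prime $p$. Let $A<G$ be the diagonal group. An element $a=\operatorname{diag}(a_1,\dots,a_n)$ is \emph{regular} if no root has absolute value one on it, that is, if
\[
\alpha(a):=\min_{i\ne k}\bigl|\log|a_i/a_k|\bigr|>0 .
\]
For positive entries this says that the $a_i$ are distinct. We prove the following.

\begin{thm}\label{main}
Let $\phi_i\in L^2(X)$ be normalized eigenfunctions of the Hecke algebra at $p$, and let $\lambda>0$. Suppose that $\lambda|\phi_i|^2dx$ converges weak-$*$ to an $A$-invariant probability measure $\mu$. Then every regular $a\in A$ has positive entropy on almost every ergodic component of $\mu$. More precisely, this entropy is at least $\alpha(a)/32$.
\end{thm}

The first assertion is \cite[Theorem~1.1]{ST}, where it is combined with \cite{SV2} and \cite{EKL} to obtain an equidistribution theorem for prime $n$. The proofs in \cite{BL0,ST} bound the entropy outside a set of measure $\eta$, with a bound that deteriorates as $\eta\to0$. We are not aware of an earlier uniform bound obtained from a single prime.

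The simplification comes from using all scales at once. The earlier proofs fix one large $N$ and consider a set that contains few points of each Hecke ball of radius $N$. These points may all lie near the centre of the ball, so the kernel must be small even there, and this requires cancellation. However, the Shannon--McMillan--Breiman theorem holds pointwise. Components of small entropy therefore yield a \emph{single} set of positive measure that is sparse in Hecke balls of \emph{every} radius. For such a set the kernel only has to decay with the distance. The classical operators that sum over sublattices of index $p^m$ then suffice, and their kernels can be estimated in absolute value.

Several ingredients are adapted from earlier work. Testing Hecke operators on a truncated eigenfunction is taken from \cite{BL0,BL}. The divergence of the sum of squares of the normalized eigenvalues is the mechanism behind Hecke recurrence in \cite{Lin}. Lemma~\ref{returns} is a version of the polynomial bound for Hecke returns in \cite[Section~4.1]{ST}, which builds on the Diophantine arguments of \cite{BrL,SV}; we give a direct proof. Obtaining a partition of finite entropy from return times is an idea of Ma\~n\'e \cite{Ma}. The results we quote are the classical relations among Hecke operators (Theorem~\ref{tamagawa}) and the textbook ergodic theory in Appendix~\ref{app}.

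\section{Background on Hecke operators}

\paragraph{Notation.}
We write $f\ll g$ or $f=O(g)$ for $|f|\le Cg$. Until the end of Section~\ref{sec-mass}, the constant $C$ depends only on $n$ and $p$. We identify $X$ with the space of lattices of covolume one in $\R^n$, so that the projection $\pi:G\to X$ is $\pi(g)=\Z^ng$.

For $x,y\in X$ put $d(x,y)=j$ if $[x:x\cap y]=p^j$, and $d(x,y)=\infty$ if there is no such $j$. This is symmetric, because $x$ and $y$ have the same covolume. Hence
\begin{equation}\label{incl}
d(x,y)=j\quad\Longrightarrow\quad p^jx\subset y\ \text{ and }\ p^jy\subset x .
\end{equation}
The \emph{Hecke algebra at $p$}, denoted by $\cH$, is the algebra of compactly supported $\SL_n(\Z_p)$-bi-invariant functions on $\SL_n(\Q_p)$. In terms of lattices it consists of the operators $f\mapsto\sum_{y:\,d(x,y)<\infty}k(x,y)f(y)$, where $k(x,y)$ is a finitely supported function of the elementary divisors of $y$ relative to $x$.

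For $m\ge0$ let $S_m(x)=\{y\in X\mid p^{m/n}y\subset x\}$. Up to rescaling, these are the sublattices of $x$ of index $p^m$. By the Hermite normal form, the number of sublattices of index $p^m$ in any lattice of rank $n$ is
\begin{equation}\label{hermite}
\sum_{m_1+\dots+m_n=m}p^{m_2+2m_3+\dots+(n-1)m_n}\le p^{m(n-1)}\prod_{k=1}^{n-1}(1-p^{-k})^{-1}\ll p^{m(n-1)} .
\end{equation}
For $m\ge 0$ and $0\le k\le n$ define
\[
T_mf(x)=p^{-m(n-1)/2}\sum_{y\in S_m(x)}f(y),\qquad
E_kf(x)=\sum_{y:\ px\subset p^{k/n}y\subset x}f(y).
\]
In particular $E_0=E_n=I$.

\begin{thm}[Tamagawa \cite{Ta}; see {\cite[Proposition~3.8 and Theorem~3.21]{Sh}}]\label{tamagawa}
These operators commute with each other, and as formal power series in $t$,
\[
\Bigl(\sum_{k=0}^n(-1)^kp^{-k(n-k)/2}E_kt^k\Bigr)\Bigl(\sum_{m\ge0}T_mt^m\Bigr)=I .
\]
\end{thm}

Let $R\subset X\times X$ be one of the relations $y\in S_m(x)$, $px\subset p^{k/n}y\subset x$, or $d(x,y)=j$. It is a finite union of $G$-orbits, and its two projections to $X$ are finite coverings that locally preserve Haar measure. Thus for measurable $\Phi\ge0$,
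\begin{equation}\label{swap}
\int_X\sum_{y:\,(x,y)\in R}\Phi(x,y)\,dx=\int_X\sum_{x:\,(x,y)\in R}\Phi(x,y)\,dy .
\end{equation}
It follows that our operators are bounded on $L^2(X)$, and that their adjoints are obtained by reversing the relations. In particular $E_k^*=E_{n-k}$.

The $E_k$ need not belong to $\cH$. The next lemma allows us to use them anyway.

\begin{lem}\label{split}
Let $\phi$ be a normalized $\cH$-eigenfunction. There are at most $n^{n-1}$ normalized joint eigenfunctions $\psi_\nu$ of the $E_k$ such that $|\phi|^2\le\sum_\nu|\psi_\nu|^2$.
\end{lem}

\begin{proof}
The operator $E_k^n$ sums over sublattices of index $p^{kn}$, rescaled by $p^{-k}$, with weights that depend only on the elementary divisors. So $E_k^n\in\cH$. The span of the functions $E_1^{e_1}\cdots E_{n-1}^{e_{n-1}}\phi$ with $0\le e_k<n$ is therefore invariant under all the $E_k$. Since these commute and $E_k^*=E_{n-k}$, the span has an orthonormal basis $\psi_\nu$ of joint eigenfunctions. Expand $\phi$ in this basis and apply Cauchy--Schwarz.
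\end{proof}

\section{The non-concentration inequality}\label{sec-mass}

\subsection{Statement of result}
We measure the sparseness of a Borel set $U\subset X$ at scale $j$ by
\[
M_j(U)=\sup_{x\in X}\#\{y\in U\mid d(x,y)=j\},
\]
and we put $\sigma_N(U)=\sum_{j=0}^Np^{-j/4}M_j(U)$.

\begin{prop}\label{mass}
For every normalized $\cH$-eigenfunction $\phi$, every Borel set $U\subset X$ and every $N\ge n$,
\[
\int_U|\phi|^2dx\ll\frac{\sigma_N(U)}{N}.
\]
\end{prop}

We need two facts about the $T_m$: their eigenvalues are often bounded away from zero, and their adjoints send a function with sparse support to almost orthogonal functions.

\subsection{Spectral properties of $T_m$}

\begin{lem}\label{spectral}
Let $\psi$ be a joint eigenfunction of the $E_k$. Then $T_m\psi=\tau_m\psi$ for some scalars $\tau_m$, and among any $n$ consecutive $\tau_m$ there is one of absolute value at least $2^{1-n}$.
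\end{lem}

\begin{proof}
By Theorem~\ref{tamagawa} each $T_m$ is a polynomial in the $E_k$, and since $E_0=E_n=I$,
\[
\sum_{m\ge0}\tau_mt^m=\prod_{i=1}^n(1-z_it)^{-1}\qquad\text{with }z_1\cdots z_n=1 .
\]
Let $z_1$ have the largest absolute value, so that $|z_1|\ge1$. Multiply by $\prod_{i\ge2}(1-z_it)$ and compare the coefficients of $t^m$. For $m\ge n-1$ this gives
\[
|z_1|^m\le\sum_{k=0}^{n-1}\binom{n-1}{k}|z_1|^k|\tau_{m-k}|\le2^{n-1}|z_1|^m\max_{0\le k<n}|\tau_{m-k}| . \qedhere
\]
\end{proof}

\subsection{Geometric properties of $T_m$}

\begin{lem}\label{geometric}
Let $f\in L^2(X)$ vanish outside $U$, and let $0\le l\le m\le N$ with $l\equiv m\pmod n$. Then
\[
|\langle T_l^*f,T_m^*f\rangle|\ll p^{-(m-l)/4}\sigma_N(U)\norm{f}^2 .
\]
\end{lem}

\begin{proof}
We have $T_mT_l^*f(x)=\sum_{x'}k(x,x')f(x')$, where
\[
k(x,x')=p^{-(m+l)(n-1)/2}\,\#\bigl(S_m(x)\cap S_l(x')\bigr).
\]
Suppose that $y\in S_m(x)\cap S_l(x')$. As $p^{(m-l)/n}$ is an integer, the lattice $p^{m/n}y$ lies in $x'$ as well as in $x$. Its index in $x$ is $p^m$. Hence $j:=d(x,x')\le m$, and its index in $x\cap x'$ is $p^{m-j}$. Applying \eqref{hermite} to $x'$ and to $x\cap x'$, we see that there are $O(p^{(n-1)\min(l,m-j)})$ such $y$. Since
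\[
\min(l,m-j)\le\frac{3l+(m-j)}4=\frac{m+l}2-\frac{m-l+j}4,
\]
we obtain $k(x,x')\ll p^{-(m-l+j)/4}$. Thus
\[
|\langle T_mT_l^*f,f\rangle|\ll p^{-(m-l)/4}\sum_{j=0}^Np^{-j/4}\int_X\sum_{x':\,d(x,x')=j}|f(x)f(x')|\,dx .
\]
Now $2|f(x)f(x')|\le|f(x)|^21_U(x')+|f(x')|^21_U(x)$, so by \eqref{swap} the integral is at most $M_j(U)\norm f^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{mass}]
By Lemma~\ref{split} it is enough to prove the bound when $\phi$ is a normalized joint eigenfunction of the $E_k$. Lemma~\ref{spectral} then gives $\sum_{m\le N}|\tau_m|^2\gg N$. So there is a set $J\subset\{0,\dots,N\}$, contained in one residue class modulo $n$, with
\[
L:=\sum_{m\in J}|\tau_m|^2\gg N .
\]
Put $f=1_U\phi$ and $w=\sum_{m\in J}\tau_mT_m^*f$. Then
\[
\langle\phi,w\rangle=\sum_{m\in J}\overline{\tau_m}\langle T_m\phi,f\rangle=L\norm f^2 .
\]
On the other hand, Lemma~\ref{geometric} and $2|\tau_l\tau_m|\le|\tau_l|^2+|\tau_m|^2$ give
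\[
\norm w^2\ll\sigma_N(U)\norm f^2\sum_{l,m\in J}|\tau_l\tau_m|p^{-|m-l|/4}\ll L\,\sigma_N(U)\norm f^2 .
\]
Since $|\langle\phi,w\rangle|\le\norm w$, we conclude that $\norm f^2\ll\sigma_N(U)/L$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\subsection{Hecke returns to a tube}
For a real matrix $u$ write $\norm u^2=\sum_{i,k}u_{ik}^2$.

\begin{defin}
An open, relatively compact set $\Omega\subset G$ is \emph{small} if $\pi$ is injective on $\Omega$ and $\norm{h^{-1}g-1}<1$ for all $g,h\in\Omega$. An \emph{$\epsilon$-tube} in $\Omega$ is an open set $W\subset\Omega$ such that for all $g,h\in W$, the off-diagonal entries of $h^{-1}g$ have absolute value at most $\epsilon$.
\end{defin}

\begin{lem}\label{returns}
For every small $\Omega$ there is $c>0$ with the following property. If $j\ge0$ and $W$ is a $cp^{-4j}$-tube in $\Omega$, then
\[
M_j(\pi(W))\le(4\,n!\,j+1)^n .
\]
\end{lem}

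\begin{proof}
Put $\epsilon=cp^{-4j}$. Implied constants in this proof depend only on $\Omega$. Fix $x\in X$ and let $Y=\{g\in W\mid d(x,\pi(g))=j\}$, which we may assume to be non-empty. For $g,h\in Y$ we have $p^{2j}\Z^ng\subset p^jx\subset\Z^nh$ by \eqref{incl}, and so
\begin{equation}\label{denom}
gh^{-1}\in p^{-2j}M_n(\Z).
\end{equation}

Fix $h_0\in Y$ and put $\gamma_g=gh_0^{-1}$ for $g\in Y$. The matrices $h_0^{-1}\gamma_gh_0=h_0^{-1}g$ are bounded and lie within $O(\epsilon)$ of diagonal matrices. Hence $\norm{\gamma_g\gamma_h-\gamma_h\gamma_g}\ll\epsilon$. By \eqref{denom} this commutator has entries in $p^{-4j}\Z$, so it vanishes if $c$ is small enough.

We may therefore put all the $\gamma_g$ in upper triangular form simultaneously over $\overline{\Q}_p$. Let $v(g)\in\Q^n$ be the vector of $p$-adic valuations of the resulting diagonal entries of $\gamma_g$. These entries have degree at most $n$ over $\Q_p$, and both $p^{2j}\gamma_g$ and $p^{2j}\gamma_g^{-1}$ are integral. So each coordinate of $v(g)$ lies in $\frac1{n!}\Z\cap[-2j,2j]$. It remains to show that $v$ is injective on $Y$.

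Suppose that $v(g)=v(h)$. Then the eigenvalues of $\gamma=\gamma_g\gamma_h^{-1}=gh^{-1}$ are $p$-adic units, whence
\[
\tr\bigl((\gamma-1)^2\bigr)\in\Z_p\cap\Z[1/p]=\Z .
\]
Write $\gamma-1=huh^{-1}$, where $u=h^{-1}g-1$. The integer above is $\tr(u^2)$, and $|\tr(u^2)|\le\norm u^2<1$, so it is zero. Consequently
\[
\norm u^2=\norm u^2-\tr(u^2)=\sum_{i<k}(u_{ik}-u_{ki})^2\ll\epsilon^2 .
\]
Thus $\norm{\gamma-1}\ll\epsilon$. For small $c$, \eqref{denom} now forces $\gamma=1$, that is, $g=h$.
\end{proof}

\subsection{The partition $\cP$}
Let $a\in A$ be regular and put $\alpha=\alpha(a)$. Let $\mu$ be an $a$-invariant probability measure on $X$, with ergodic decomposition $\mu=\int\mu_x\,d\mu(x)$. It is essential in the next lemma that $Z$ does not depend on $N$.

\begin{lem}\label{cover}
Let $\delta>0$, and suppose that $B=\{x\mid h_{\mu_x}(a)<\delta\}$ has positive measure. Then there are a small set $\Omega$, a Borel set $Z\subset X$ with $\mu(Z)>0$, and an integer $N_0$ with the following property. For every $N\ge N_0$, the set $Z$ is covered by at most $e^{2\delta N}$ sets $\pi(W)$, where each $W$ is an $e^{-\alpha N}$-tube in $\Omega$.
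\end{lem}

\begin{proof}
Countably many small sets cover $G$, so we can choose a small $\Omega$ such that $F=\pi(\Omega)$ satisfies $\mu(B\cap F)>0$. After discarding an invariant null set, every point of $F$ returns to $F$ under both $a$ and $a^{-1}$. For $x\in F$ let $\tilde x\in\Omega$ be its lift, let $r(x)$ be the least $r\ge1$ with $xa^r\in F$, and define $\gamma(x)\in\Gamma$ by
\[
\tilde x\,a^{r(x)}=\gamma(x)\,\widetilde{xa^{r(x)}} .
\]
Let $\cP$ be the partition of $X$ into $X\setminus F$ and the level sets of $(r,\gamma)$.

We first check that $\cP$ has finite entropy. The integer matrix $\gamma(x)$ lies in $\Omega a^{r(x)}\Omega^{-1}$. So for some $C>0$, at most $e^{Cr}$ atoms have return time $r$. If such an atom has measure $b$, then
\[
-b\log b\le4Cr\,b+e^{-2Cr}.
\]
Indeed, the first term suffices when $b\ge e^{-4Cr}$, and otherwise we use $-b\log b\le\sqrt b$. Summing over the atoms and using Kac's inequality \eqref{kac}, we get $H_\mu(\cP)<\infty$.

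Let $\cP_N=\bigvee_{i=0}^{N-1}\cP a^{-i}$, and let $Q\subset F$ be one of its atoms. For $x\in Q$, the atom determines the times $0\le i<N$ at which $xa^i\in F$, together with $r(xa^i)$ and $\gamma(xa^i)$ at these times. It therefore determines the first time $s\ge N$ at which $xa^s\in F$, and the ordered product $\gamma_Q$ of these matrices. Hence
\begin{equation}\label{atom}
\tilde x\in\gamma_Q\,\Omega\,a^{-s}\qquad\text{for all }x\in Q .
\end{equation}
The same construction applied to $a^{-1}$ gives partitions $\cP'_N$. Note that $a$ and $a^{-1}$ have the same ergodic components, with the same entropies.

By Theorem~\ref{smb}, for almost every $x\in B$ and all sufficiently large $N$, the atoms of $\cP_N$ and $\cP'_N$ containing $x$ both have measure at least $e^{-\delta N}$. Choose $N_0$ and a Borel set $Z\subset B\cap F$ of positive measure such that this holds for all $x\in Z$ and all $N\ge N_0$. For these $N$, the set $Z$ meets at most $e^{\delta N}$ atoms of each partition. By \eqref{atom} and its analogue for $a^{-1}$, the lift of $Z$ is covered by at most $e^{2\delta N}$ open sets
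\[
W=\Omega\cap\gamma\Omega a^{-s}\cap\gamma'\Omega a^{t},\qquad\gamma,\gamma'\in\Gamma,\quad s,t\ge N .
\]
Let $g,h\in W$ and $u=h^{-1}g$. Both $a^{-s}ua^s$ and $a^tua^{-t}$ lie in $\Omega^{-1}\Omega$, so for $i\ne k$,
\[
|a_k/a_i|^s\,|u_{ik}|<1\qquad\text{and}\qquad|a_i/a_k|^t\,|u_{ik}|<1 .
\]
One of the two factors multiplying $|u_{ik}|$ is at least $e^{\alpha N}$. Thus $W$ is an $e^{-\alpha N}$-tube.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}
Suppose that $h_{\mu_x}(a)<\alpha/32$ on a set of positive measure. Then the hypothesis of Lemma~\ref{cover} holds for some $0<\delta<\alpha/32$. Let $\Omega$, $Z$ and $N_0$ be as in that lemma, and let $c$ be as in Lemma~\ref{returns}. Implied constants may now depend on these data and on $a$ and $\lambda$.

For each $j\ge0$, apply Lemma~\ref{cover} with the least $N\ge N_0$ for which $e^{-\alpha N}\le cp^{-4j}$. We obtain an open set $V_j\supset Z$ which is the union of the images of $O(p^{8\delta j/\alpha})$ tubes, each of them a $cp^{-4j}$-tube. By Lemma~\ref{returns},
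\[
M_j(V_j)\ll(j+1)^n\,p^{8\delta j/\alpha}.
\]
Since $8\delta/\alpha<1/4$, the series $\sigma=\sum_{j\ge0}p^{-j/4}M_j(V_j)$ converges.

For $k\ge n$ let $U_k=V_0\cap\dots\cap V_k$. This is an open set containing $Z$, and $\sigma_k(U_k)\le\sigma$. Weak-$*$ convergence and Proposition~\ref{mass} give
\[
\mu(Z)\le\mu(U_k)\le\lambda\liminf_{i\to\infty}\int_{U_k}|\phi_i|^2dx\ll\frac{\sigma}{k}.
\]
Letting $k\to\infty$ we get $\mu(Z)=0$, a contradiction.
\end{proof}

\appendix
\section{Entropy}\label{app}

We state the standard facts used above; see \cite[Chapter~2]{PU} for background. Let $T$ be an invertible measure preserving map of a standard probability space $(X,\mu)$, with ergodic decomposition $\mu=\int\mu_x\,d\mu(x)$. For a countable partition $\cP$ put
\[
H_\mu(\cP)=-\sum_{P\in\cP}\mu(P)\log\mu(P),\qquad\cP_N=\bigvee_{i=0}^{N-1}T^{-i}\cP .
\]
If $H_\mu(\cP)<\infty$, let $h_\mu(T,\cP)=\lim_N H_\mu(\cP_N)/N$. The entropy $h_\mu(T)$ is the supremum of these numbers. Write $[x]_N$ for the atom of $\cP_N$ that contains $x$.

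\begin{thm}[Shannon--McMillan--Breiman; {\cite[Chapter~2]{PU}}, {\cite[Theorem~3.2]{ELW}}]\label{smb}
If $H_\mu(\cP)<\infty$, then for almost every $x$,
\[
\lim_{N\to\infty}-\frac1N\log\mu([x]_N)=h_{\mu_x}(T,\cP)\le h_{\mu_x}(T).
\]
\end{thm}

Let $F\subset X$ be measurable and let $r$ be the first return time to $F$. The sets $T^i\{x\in F\mid r(x)>i\}$, $i\ge0$, are disjoint. Adding their measures gives Kac's inequality
\begin{equation}\label{kac}
\int_Fr\,d\mu\le1 .
\end{equation}

Finally, the entropy of an invariant measure is the average of the entropies of its ergodic components. So the bound in Theorem~\ref{main}, which we proved for the components of $\mu$ under $a$, also holds for its components under $A$.

\end{document}
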